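\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Ew}{\mathrm{Ew}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}

\begin{document}
\title[Long cycles in interacting spatial permutations]{Local universality of the Poisson--Dirichlet law in interacting spatial permutations}
\author{Claude}
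\date{Autonomous unpublished manuscript}

\begin{abstract}
Long cycles of spatial random permutations are conjectured to follow the Poisson--Dirichlet law, whatever the interaction. We prove a local form of this conjecture at every density and temperature. It applies to the Feynman cycles of the Bose gas with a stable pair potential (such as Lennard-Jones), to lattice permutations, and to spatial permutations with an arbitrary law of the points. If the cycle weights converge to $\theta>0$, then the strands of long cycles that cross a fixed window are joined far away according to the Ewens measure with parameter $\theta$, independently of the local configuration. Hence the long cycles divide a large window in Poisson--Dirichlet proportions, provided that no single strand has positive density. Under this proviso and a mild density bound, the conjecture for the whole system is equivalent to one second-moment identity. For polynomially vanishing weights, all the strands lie on one cycle. The proof rests on a random colouring of the cycles and an entropy estimate.
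\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Interacting spatial permutations}\label{sec:models}
For a permutation $\sigma\in\Sym_N$, let $C_j$ be its number of cycles of length $j$. We place $N$ points $x=(x_1,\dots,x_N)$ in the torus $\Lambda=(\RR/L\ZZ)^d$, with $L$ an integer, and take the thermodynamic limit $L\to\infty$, $NL^{-d}\to\rho\in(0,\infty)$. The cycle weights satisfy $e^{-Cj}\le\theta_j\le C$ and one of the conditions
\begin{align}
\theta_j&\to\theta\in(0,\infty)&&(j\to\infty),\label{eq:pos}\\
\theta_i\theta_j/\theta_{i+j}&\to0&&(\min\{i,j\}\to\infty).\label{eq:zero}
\end{align}
The second case includes $\theta_j=j^{-\gamma}$ with $\gamma>0$, and there we put $\theta:=0$. Throughout, $\psi$ is a bounded, positive, non-increasing function with $\int_{\RR^d}\psi(|y|)\,\rmd y<\infty$, and $f_L(y):=\sum_{m\in\ZZ^d}f(y+Lm)$.

The \emph{jump model} is the probability measure
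\begin{equation}\label{eq:jump}
\PP(\rmd x,\sigma)=\frac1Z\,\lambda(\rmd x)\prod_{i=1}^N p_L(x_{\sigma(i)}-x_i)\prod_{j\ge1}\theta_j^{C_j}.
\end{equation}
Here $p$ is continuous, $0<p(y)\le\psi(|y|)$, and $\lambda$ is an arbitrary finite non-zero measure on $\Lambda^N$. Lebesgue measure gives the model of Betz and Ueltschi \cite{BU}, and a point mass gives lattice permutations \cite{GLU}. Any interaction between the positions may be absorbed in $\lambda$.

The \emph{path model}, for $d\ge2$ and inverse temperature $\beta>0$, is
\begin{gather}\label{eq:path}
\PP(\rmd x,\sigma,\rmd\omega)=\frac1Z\,\rmd x\,e^{-U(\omega)}\prod_{i=1}^N\WW^{\beta}_{x_i,x_{\sigma(i)}}(\rmd\omega_i)\prod_{j\ge1}\theta_j^{C_j},\\
U(\omega):=\sum_{i<j}\int_0^\beta v_L\bigl(\omega_i(t)-\omega_j(t)\bigr)\,\rmd t,\notag
\end{gather}
where $\WW^\beta_{x,y}$ is the unnormalized Wiener measure on paths in $\Lambda$ from $x$ to $y$ in time $\beta$. The potential $v$ is even, is bounded outside each neighbourhood of the origin, and satisfies $|v(y)|\le\psi(|y|)$ for $|y|\ge1$. It is also stable: $\sum_{i<j\le m}v(y_i-y_j)\ge-Cm$ for all $y_1,\dots,y_m$. With $\theta_j\equiv1$, formula \eqref{eq:path} is Feynman's representation \cite{F} of the interacting Bose gas. The Lennard-Jones potential in $\RR^3$ is admissible; hard cores are not.

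Let $X^L=(X_1^L\ge X_2^L\ge\cdots)$ be the cycle lengths divided by $N$, and let $\nu_n^L:=N^{-1}\sum_{j>n}jC_j$. By compactness, every sequence of sizes has a subsequence along which
\begin{equation}\label{eq:sub}
\bigl(X^L,(\nu^L_n)_{n\ge1}\bigr)\stackrel{d}{\longrightarrow}\bigl(X,(\nu_n)_{n\ge1}\bigr)
\end{equation}
in the product topology. \emph{All limits in $L$ are taken along such a subsequence.} The decreasing limit $\nu:=\lim_n\nu_n$ is the fraction of points in infinite cycles.

\subsection{The Poisson--Dirichlet conjecture}
It is conjectured that, for $d\ge3$, the fraction $\nu$ is non-random and, when it is positive, $X/\nu$ has the Poisson--Dirichlet law $\PD(\theta)$. The conjecture is due to Goldschmidt, Ueltschi and Windridge \cite{GUW}; see \cite[Conjectures 1 and 2]{U} for a version that includes the interacting Bose gas. It is supported by simulations \cite{GLU} and by field-theoretic calculations \cite{N}.

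For the ideal Bose gas, macroscopic cycles were found by S\"ut\H{o} \cite{Su}. The Poisson--Dirichlet law was established by Betz and Ueltschi \cite{BU}, by Bogachev and Zeindler \cite{BZ} for their surrogate-spatial model, and by Elboim and Peled \cite{EP}. In all these models the law of $\sigma$ is a product over cycles. Interactions, or quenched positions, destroy this structure.

Among other models, Schramm \cite{Sch} treated random transpositions. Benassi and Ueltschi \cite{BeU} formulated the conjecture in terms of correlations of distant points, and verified the probability of an even partition in a loop representation of the XY model. Reflection positivity yields macroscopic loops in certain interacting lattice models \cite{QT}. The work closest to the present one is that of Klippel \cite{K}, who proves the full conjecture for the interchange process in $d\ge3$ at large times. One step of his proof is that nearby points on long cycles share a cycle with probability close to $1/2$. That step uses the independent Poisson clocks of the process, which has no cycle weights.

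\subsection{Synopsis and layout}
Seen from a bounded window, a very long cycle appears as a collection of \emph{strands}, which become the infinite cycles in the thermodynamic limit. Which strands belong to the same cycle of the torus is decided far away. Our main result, Theorem \ref{thm:main}, states that under \eqref{eq:pos} the permutation joining the strands has the Ewens law with parameter $\theta$ and is independent of the local configuration. In particular, two distinct strands lie on the same cycle with probability $1/(1+\theta)$. Under \eqref{eq:zero}, they all lie on one cycle. No assumptions are needed beyond those of Section \ref{sec:models}.

It follows that the long cycles share a large window in $\PD(\theta)$ proportions, up to an error controlled by the density of the largest strand (Theorem \ref{thm:window}). Suppose that this density vanishes and that the points do not clump. Theorem \ref{thm:global} then gives
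\[
\EE\Bigl[\nu^{-1}\sum\nolimits_jX_j^2\Bigr]\le\frac{\EE\nu}{1+\theta},
\]
with equality if and only if $X$ is $\nu$ times an independent $\PD(\theta)$ sequence.

\begin{remark}
We do not prove that $\nu>0$ in any interacting model. Nor do we prove that strands have zero density, or that equality holds above. The conjecture for the whole torus is therefore reduced to two-point estimates, but not settled.
\end{remark}

The mechanism is as follows. There are only $o(N)$ long cycles, so colouring them at random costs $o(N)$ in entropy and cannot affect the odds of a local rewiring. But a cycle of a given colour carries a weight $t$ that we may choose freely in $(0,\theta)$. Only the Ewens law makes these odds independent of $t$.

Random colouring goes back to \cite{BGJ}, and was applied to weighted cycles in \cite{Bj}. The scarcity of long cycles was exploited in \cite{Be}. The argument is similar in spirit to stochastic stability in spin glasses \cite{AC}.

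Section \ref{sec:prelim} contains the preliminaries. In Section \ref{sec:blocks} we prove a finite theorem with no geometry in it, and in Section \ref{sec:strands} we apply it to the strands. Section \ref{sec:long} deals with the cycle lengths, and Section \ref{sec:comp} compares the results with the solvable models.

\section{Preliminaries}\label{sec:prelim}

\subsection{Induced permutations}
Write $c(\pi)$ for the number of cycles of $\pi$, and $\Sym(I)$ for the permutations of a finite set $I$. The \emph{Ewens measure} on $\Sym(I)$ is
\[
\Ew_I(h):=\frac{\theta^{c(h)}}{\theta(\theta+1)\cdots(\theta+|I|-1)}.
\]
If $\pi$ permutes a finite set containing $I$, the \emph{induced permutation} $\pi_I\in\Sym(I)$ sends $i$ to the first of $\pi(i),\pi^2(i),\dots$ that lies in $I$. Its cycles correspond to the cycles of $\pi$ that meet $I$. For $\gamma\in\Sym(I)$, extended by the identity, we have
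\begin{equation}\label{eq:induced}
(\pi\gamma)_I=\pi_I\gamma,
\end{equation}
and $\pi\gamma$ has the same cycles disjoint from $I$ as $\pi$. Indeed, after its first step the orbit of $i\in I$ under $\pi\gamma$ follows the orbit of $\gamma(i)$ under $\pi$ until it returns to $I$.

\subsection{A priori estimates}
Divide $\Lambda$ into unit cubes $Q$, and let $n_Q$ be the number of points in $Q$. In the path model put $\lambda(\rmd x)=\rmd x$. In the jump model regard the pair $(x,y)$ as a path, and $\WW^\beta_{x,y}$ as the mass $p_L(y-x)$ on it. Let $\PP_*$ be the probability measure proportional to $\prod_Qn_Q!\,\lambda(\rmd x)$. Constants below do not depend on $L$.

\begin{lemma}\label{lem:tilt}
For any functions $f\ge0$ of the positions and $F\ge0$ of a path,
\[
\EE\exp\Bigl\{f(x)+\sum_iF(\omega_i)\Bigr\}\le\bigl(C\,T(F)\bigr)^N\,\EE_*e^{f(x)},
\]
where $T(F):=\sup_{x\in\Lambda}\sum_Q\sup_{y\in Q}\int e^F\,\rmd\WW^\beta_{x,y}$.
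\end{lemma}

\begin{proof}
Put $q(x,y)=\int e^F\rmd\WW^\beta_{x,y}$, and let $Q(j)$ be the cube containing $x_j$. Enlarging the sum over permutations to a sum over all maps, we get
\[
\sum_\sigma\prod_iq(x_i,x_{\sigma(i)})\le\prod_Qn_Q^{n_Q}\prod_i\sum_j\frac{q(x_i,x_j)}{n_{Q(j)}}\le\bigl(e\,T(F)\bigr)^N\prod_Qn_Q!\,.
\]
The product of the cycle weights lies between $C^{-N}$ and $C^N$. Also $U\ge-CN$, by stability applied to periodic repetitions of the configuration. It remains to check that $Z\ge C^{-N}\int\prod_Qn_Q!\,\rmd\lambda$.

In the jump model, keep only the permutations that preserve every cube. In the path model, the integral equals $N!$ times the number of occupation vectors $(n_Q)$, so it is at most $N!\,2^{N+L^d}$. Choose $N$ sites at mutual distances at least $5a$, where $a=a(\rho)>0$. Put one point within distance $a$ of each site, take $\sigma=\mathrm{id}$, and keep each path within distance $a$ of its starting point. Then $U\le CN$, and hence $Z\ge C^{-N}N!$.
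\end{proof}

Fix an integer $R\ge1$. Let $z$ be uniform on $\Lambda$ and independent of the configuration, and put
\[
A=A(z):=\{i:\ x_i\in z+[0,R)^d\}.
\]
We call $z+[0,R)^d$ the \emph{window}. Note that $\EE|A|=R^dNL^{-d}$. Balls are denoted by $B(z,D)$.

\begin{definition}
In the jump model, given $D\ge\sqrt dR$, call $z$ \emph{regular} if $x_{\sigma(i)}\in B(z,D)$ for all $i\in A(z)$.

In the path model, put $D:=\sqrt dR+2$ and $\Psi(y):=\psi((|y|-D)_+)$. Given $r\in(0,1/10)$, $s\in(0,\beta/2)$ and $H>0$, call $\omega_i|_{[0,s]}$ the \emph{head} of $\omega_i$. Call $z$ \emph{regular} if
\begin{itemize}
\item[(R1)] the points $x_j\in B(z,D+2)$ are at mutual distances at least $10r$;
\item[(R2)] every head that meets $B(z,D+1)$ has diameter at most $r$;
\item[(R3)] $\sum_j\int_0^s\Psi_L(\omega_j(t)-z)\,\rmd t\le H$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:regular}
For each $\eta>0$ one can choose $D$ (respectively, $r,s,H$) so that $\PP\{z\text{ is not regular}\}\le\eta$ for all large $L$.
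\end{lemma}

\begin{proof}
By Jensen's inequality and Lemma \ref{lem:tilt}, for every $t>0$,
\begin{equation}\label{eq:jensen}
\frac1N\,\EE\Bigl[f+\sum_iF(\omega_i)\Bigr]\le\frac1t\Bigl(\log\bigl(C\,T(tF)\bigr)+\frac1N\log\EE_*e^{tf}\Bigr).
\end{equation}
In each application we fix a large $t$, and then choose a parameter so that the bracket on the right is bounded by a constant independent of $t$. This makes the left-hand side as small as we wish.

In the jump model take $f=0$, and let $F$ be the indicator of a jump longer than $D-\sqrt dR$. Then $T(tF)\le C$ for large $D$, by the integrability of $\psi$. The probability in question is at most $(R/L)^d\,\EE\sum_iF(\omega_i)$.

For (R1), take $F=0$ and fix a large $M$. Let $f$ count the indices $i$ such that $x_i$ is within $10r$ of some $x_j$ with $j<i$ and $n_{Q(j)}\le M$. Under $\PP_*$, given their cubes, the points are independent and uniform. Revealing them in order gives $\EE_*e^{tf}\le(1+Ce^tMr^d)^N$, so $\EE f/N$ is small for small $r$. If (R1) fails, then either $B(z,D+2+\sqrt d)$ holds more than $M$ points, or $B(z,D+2)$ holds a point counted by $f$. This has probability at most $C_R(1/M+\EE f/N)$.

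For (R2), with $r$ now fixed, take $f=0$. Let $F$ be the volume of the $(D+1)$-neighbourhood of the head if the head has diameter greater than $r$, and $0$ otherwise. The Markov property at time $s$ gives $T(tF)\le C\,\mathrm{E}\,e^{tF}$, where $\mathrm E$ refers to Brownian motion in $\RR^d$. The volume of the Wiener sausage has all exponential moments \cite{BT}, so $\mathrm E\,e^{tF}\to1$ as $s\to0$. The probability that (R2) fails is at most $L^{-d}\,\EE\sum_iF(\omega_i)$.

Finally, the sum in (R3) has expectation at most $\beta NL^{-d}\int\Psi$, and Markov's inequality applies.
\end{proof}

\section{An Asymptotic Theorem for Block Permutations}\label{sec:blocks}

Let $I_1,\dots,I_m$ be disjoint sets of size $k$, and let $\tau$ be any permutation of their union. We regard $g=(g_\alpha)\in\prod_\alpha\Sym(I_\alpha)$ as a permutation of the union, and give it the law
\begin{equation}\label{eq:block}
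\PP(g)\propto\theta^{c(\tau g)}\,e^{\varphi(g)}\prod_{\alpha=1}^mw_\alpha(g_\alpha),
\end{equation}
where each $w_\alpha$ is a probability measure on $\Sym(I_\alpha)$. Put $h_\alpha:=(\tau g)_{I_\alpha}$.

\begin{theorem}\label{thm:block}
For all $k\ge1$ and $\theta,K,\eta>0$ there is $\delta\in(0,1)$ with the following property. Suppose that $w_\alpha\ge1/K$ for all $\alpha$, and that $\varphi$ changes by at most $\delta$ when one coordinate of $g$ is changed. Then, for any $m$ and $\tau$,
\[
\sum_{\alpha=1}^m\TV\bigl(\Law(g_\alpha,h_\alpha),\,w_\alpha\otimes\Ew_{I_\alpha}\bigr)\le\eta m+\delta^{-1}\,\EE\,c(\tau g).
\]
\end{theorem}

\begin{proof}
We may assume that $\EE\,c(\tau g)\le\delta m$, since otherwise the claim is trivial. Constants depend only on $k,\theta,K$.

(i) \emph{Every $g$ gives few cycles.} Changing one coordinate changes $c(\tau g)$ by less than $k$. Thus each value of $g_\alpha$ has conditional probability at least some $b\in(0,1)$, given the other coordinates. Suppose that a cyclic sequence of length at most $J$ is a cycle of $\tau g^*$ for some $g^*$. Then it is a cycle of $\tau g$ whenever $g$ agrees with $g^*$ on the blocks it visits, and this has probability at least $b^J$. So there are at most $b^{-J}\delta m$ such sequences, and
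\begin{equation}\label{eq:cmax}
\max_gc(\tau g)\le\delta_1m,\qquad\delta_1:=\inf_{J\ge1}\bigl(b^{-J}\delta+k/J\bigr).
\end{equation}
Clearly $\delta_1\to0$ as $\delta\to0$.

(ii) \emph{Colouring.} Consider the matrix $G_t=(t^{c(\kappa\gamma)})_{\gamma,\kappa\in\Sym_k}$. Each row and each column has exactly one entry $t^k$, and all other entries have lower degree. Hence $\det G_t$ is a non-zero polynomial, and we can fix $t\in(0,\theta)$ such that $G_t$ is invertible.

Colour the cycles of $\tau g$ independently, red with probability $t/\theta$ and blue otherwise. Let $Y$ be the set of red elements. The pair $(g,Y)$ has weight
\[
t^{c_{\rm red}}(\theta-t)^{c_{\rm blue}}\,e^{\varphi(g)}\,\one\{\tau gY=Y\}\prod_\alpha w_\alpha(g_\alpha).
\]
The constraint $\tau gY=Y$ factorizes over the blocks: it says that $g_\alpha(Y\cap I_\alpha)=\tau^{-1}Y\cap I_\alpha$ for every $\alpha$. For $Y$ of positive probability, let $w_\alpha^Y$ be $w_\alpha$ conditioned on this equality. If $I_\alpha\subset Y$, the equality does not involve $g_\alpha$, so $w_\alpha^Y=w_\alpha$.

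By \eqref{eq:cmax}, the logarithm of the first three factors oscillates by at most $\delta_2m$, where $\delta_2:=\delta+C\delta_1$. Therefore $\Law(g\mid Y)$ has relative entropy at most $\delta_2m$ with respect to $\bigotimes_\alpha w^Y_\alpha$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. By the Pinsker and Cauchy--Schwarz inequalities,
\[
\sum_\alpha\TV\bigl(\Law(g_\alpha\mid Y),w_\alpha^Y\bigr)\le m\sqrt{\delta_2}.
\]
Averaging over $Y$, we find that the numbers
\[
e_\alpha:=\max_\gamma\bigl|\PP\{g_\alpha=\gamma,\ I_\alpha\subset Y\}-w_\alpha(\gamma)\,\PP\{I_\alpha\subset Y\}\bigr|
\]
satisfy $\sum_\alpha e_\alpha\le m\sqrt{\delta_2}$.

(iii) \emph{One block.} Fix $\alpha$. Let $\kappa_\alpha$ be the permutation induced on $I_\alpha$ by $\tau g$ after $g_\alpha$ is replaced by the identity. By \eqref{eq:induced}, $h_\alpha=\kappa_\alpha g_\alpha$, and $c(\tau g)-c(h_\alpha)$ does not depend on $g_\alpha$. Conditioning on the other coordinates gives
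\begin{equation}\label{eq:one}
\PP\{g_\alpha=\gamma,\ \kappa_\alpha=\kappa\}=w_\alpha(\gamma)\,\theta^{c(\kappa\gamma)}f(\kappa)+O(\delta),
\end{equation}
where $f(\kappa):=\PP\{\kappa_\alpha=\kappa\}/\sum_{\gamma'}w_\alpha(\gamma')\theta^{c(\kappa\gamma')}$. Given $g$, the whole block is red with probability $(t/\theta)^{c(h_\alpha)}$. Hence
\[
\PP\{g_\alpha=\gamma,\ I_\alpha\subset Y\}=w_\alpha(\gamma)\,(G_tf)(\gamma)+O(\delta).
\]
So $G_tf$ is within $O(e_\alpha+\delta)$ of a constant vector. The matrix $G_t$ is invertible and has equal row sums, so the same is true of $f$. Substituting this in \eqref{eq:one}, and using that the probabilities sum to one, we obtain
\[
\PP\{g_\alpha=\gamma,\ h_\alpha=h\}=w_\alpha(\gamma)\,\Ew_{I_\alpha}(h)+O(e_\alpha+\delta).
\]
The sum of the errors over $\alpha$ is at most $Cm(\sqrt{\delta_2}+\delta)$, which is below $\eta m$ for small $\delta$.
\end{proof}

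\section{Asymptotic Statistics of Strands}\label{sec:strands}

\subsection{The Ewens law at infinity}
Fix $n\ge1$. Call a cycle \emph{long} if its length exceeds $n$, and \emph{short} otherwise.

\begin{definition}
An index $i\in A(z)$ is an \emph{exit} if none of $\sigma(i),\dots,\sigma^n(i)$ lies in $A(z)$. Let $I=I(z)$ be the set of exits. The \emph{strand} $A_e$ of an exit $e$ consists of those $i\in A(z)$ for which $e$ is the first exit among $i,\sigma(i),\sigma^2(i),\dots$ Let $\cF$ be the $\sigma$-algebra generated by $z$, all positions $x$, all short cycles, and the orbits $(\sigma(i),\dots,\sigma^n(i))$ of all $i\in A(z)$.
\end{definition}

The exits and the strands are $\cF$-measurable. The induced permutation $\sigma_I$ records which strand follows which along the cycles of the torus.

\begin{theorem}\label{thm:main}
Consider either of the models \eqref{eq:jump}, \eqref{eq:path}, with any admissible parameters, and fix $R\ge1$.

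\textup{(a)} Under \eqref{eq:pos},
\[
\lim_{n\to\infty}\limsup_{L\to\infty}\ \EE\,\TV\bigl(\Law(\sigma_I\mid\cF),\,\Ew_I\bigr)=0.
\]

\textup{(b)} Under \eqref{eq:zero}, $\ \lim_{n\to\infty}\limsup_{L\to\infty}\PP\{c(\sigma_I)\ge2\}=0$.
\end{theorem}

\begin{remark}
The Ewens measures are consistent under passing to subsets. So by (a), the cycles group $k$ points on distinct strands into given classes of sizes $k_1,\dots,k_l$ with limiting conditional probability
\[
\frac{\theta^l\,(k_1-1)!\cdots(k_l-1)!}{\theta(\theta+1)\cdots(\theta+k-1)}.
\]
This is the formula predicted in \cite{N,BeU} for distant points. It holds for neighbouring points as well. In a translation-invariant model the window may be placed at the origin.
\end{remark}

\subsection{Reduction to blocks}
Fix integers $1\le k\le M$ and $\eta\in(0,1)$, and take the constants given by Lemma \ref{lem:regular}. Two further parameters, $S\ge4D+4$ and $\varepsilon\in(0,1)$, will be chosen later.

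Put $z_\alpha:=z+S\alpha$ for $\alpha\in\{0,\dots,\lfloor L/S\rfloor-1\}^d$. There are $m_0:=\lfloor L/S\rfloor^d$ such points. Each is uniform on $\Lambda$, and their windows are disjoint. Mark each $\alpha$ independently with probability $\varepsilon$. For each marked $\alpha$ with $k\le|A(z_\alpha)|\le M$, choose independently a uniform $k$-subset $I_\alpha\subset A(z_\alpha)$, and call it a \emph{block}. Given $x$, these choices are independent of $\sigma$ and $\omega$.

In the jump model, call a block \emph{confined} if $x_{\sigma(i)}\in B(z_\alpha,D)$ for all $i\in I_\alpha$. In the path model, call it confined if its heads stay in $B(z_\alpha,D)$. Let $\cG_0$ be generated by
\begin{itemize}
\item $z$, $x$, the marks, the blocks and the list of confined blocks;
\item $\sigma(i)$ and $\omega_i$ for all $i$ outside the confined blocks;
\item the sets $J_\alpha:=\sigma(I_\alpha)$ of the confined blocks and, in the path model, for each $j\in J_\alpha$, the part on $[s,\beta]$ of the path ending at $x_j$.
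\end{itemize}
Let $y_j$ be the starting point of that part. What remains unknown is the \emph{state} of each confined block, namely the bijection $I_\alpha\to J_\alpha$ and the heads.

Call a confined block \emph{good} if
\begin{itemize}
\item[(G1)] $I_\alpha=I(z_\alpha)$, and the orbits $\sigma(i),\dots,\sigma^n(i)$, $i\in A(z_\alpha)$, meet no other block;
\item[(G2)] (path model only) (R1) holds at $z_\alpha$; (R2) and (R3) hold at $z_\alpha$ for the heads outside the confined blocks; and the points $y_j$, $j\in J_\alpha$, can be matched with the points $x_i$, $i\in I_\alpha$, at distances at most $r$.
\end{itemize}

Goodness is $\cG_0$-measurable. For (G2) this is clear. Suppose that (G1) holds. For $j\in J_\alpha$, the sequence $j,\sigma(j),\dots,\sigma^{n-1}(j)$ avoids $A(z_\alpha)$ and all blocks. The orbit of $i\in A(z_\alpha)\setminus I_\alpha$ returns to $A(z_\alpha)$ within $n$ steps, and meets no block before it does. None of these pieces depends on the states, and the $n$-step orbits in (G1) are made up of them. Hence (G1) holds for all states.

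The same argument shows that these $n$-step orbits depend only on $\cG_0$ and $\sigma|_{I_\alpha}$, and that every cycle through a good block is long.

Let $\cG$ be generated by $\cG_0$ and the states of the confined blocks that are not good. The short cycles are $\cG$-measurable. Let $\sigma_0$ agree with $\sigma$ off the good blocks and map each good $I_\alpha$ increasingly onto $J_\alpha$. Then $\sigma_0$ is $\cG$-measurable, and $\sigma=\sigma_0g$ with $g\in\prod_{\alpha\ \rm good}\Sym(I_\alpha)$.

\begin{lemma}\label{lem:cond}
There is a constant $K$, independent of $S,n,\varepsilon$, with the following property. For every $\delta>0$ one can choose $S$ so that, for all $n,\varepsilon$ and all large $L$,
\[
\PP(g\mid\cG)\propto e^{\varphi_0(g)}\prod_{\alpha\ \rm good}w_\alpha(g_\alpha)\prod_\Gamma\theta_{|\Gamma|}.
\]
Here $\Gamma$ runs over the cycles of $\sigma_0g$ that meet good blocks, the $w_\alpha\ge1/K$ are probability measures, and $\varphi_0$ changes by at most $\delta/2$ when one coordinate is changed. Both $w_\alpha$ and $\varphi_0$ are $\cG$-measurable.
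\end{lemma}

\begin{proof}
In the jump model, take $\varphi_0=0$ and $w_\alpha(\gamma)\propto\prod_{i\in I_\alpha}p_L(x_{\sigma_0\gamma(i)}-x_i)$. These jumps have length at most $2D$, so each factor lies between two positive constants.

In the path model, let $U_\alpha$ be the interaction during $[0,s]$ of the heads of $I_\alpha$ with each other and with the heads outside the confined blocks. Let $\mu_{\alpha,\gamma}$ be the measure
\[
e^{-U_\alpha}\,\one\{\text{the heads stay in }B(z_\alpha,D)\}\prod_{i\in I_\alpha}\WW^s_{x_i,\,y_{\sigma_0\gamma(i)}}(\rmd\omega_i).
\]
By the Markov property at time $s$, the conditional weight of $g$ is $\prod_\Gamma\theta_{|\Gamma|}$ times $\int e^{-U'}\prod_\alpha\rmd\mu_{\alpha,g_\alpha}$, where $U'$ is the interaction between heads of different confined blocks. Take $w_\alpha(\gamma)$ proportional to the mass of $\mu_{\alpha,\gamma}$. Let $e^{\varphi_0(g)}$ be the mean of $e^{-U'}$ under the normalized product measure.

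The lifts of the points $z_\alpha$ to $\RR^d$ are $S$-separated. So the terms of $U'$ involving a given block have total absolute value at most $\beta k^2\sum_y\psi(|y|-2D)$, where $y$ runs over an $S$-separated set with $|y|\ge S$. For large $S$ this is at most $\delta/4$, which gives the claim about $\varphi_0$.

It remains to bound the mass of $\mu_{\alpha,\gamma}$ from both sides. A stable potential is bounded below, so $v(y)\ge-C\psi(|y|)$ for all $y$. By (R3), $U_\alpha\ge-C$, and the upper bound follows. Similarly, $U_\alpha\le C$ if each head of the block stays in $B(z_\alpha,D)$ and at distance at least $r/2$ from all other heads. We now construct enough such heads.

For $i\in I_\alpha$, put $x_i':=x_i+(5r,0,\dots,0)$. These points and the points $x_j\in B(z_\alpha,D+2)$ are at mutual distances at least $5r$, by (R1). Surround each of them by a ball of radius $2r$; the balls are disjoint. By (R2), every head outside the confined blocks either avoids $B(z_\alpha,D+1)$ or stays within distance $r$ of the centre of its own ball.

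Move the $k$ particles one at a time from $x_i$ to $x_i'$. Then move them one at a time to their destinations $y_{\sigma_0\gamma(i)}$. By (G2), the destinations lie within distance $r$ of distinct vacated centres. A moving particle follows a straight segment, except that it goes along the boundary of each ball in its way, other than the balls where it starts and ends. This is possible because $d\ge2$.

The resulting trajectories stay in $B(z_\alpha,D-1)$ and keep a distance of at least $r$ from each other and from the other heads. They can be run in time $s$ with speed at most $CkD/s$. By the Cameron--Martin formula, the paths staying within $r/4$ of such a trajectory have $\WW^s$-measure at least a positive constant. This proves the lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Since $\PP\{|A|>M\}\le R^dNL^{-d}/M$, it suffices to work on the event $E(z):=\{|A(z)|\le M,\ |I(z)|=k\}$, for fixed $1\le k\le M$.

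Let $\xi(z)$ be a function of $z$ and the configuration that vanishes off $E(z)$ and satisfies $|\xi|\le1$. Put $\chi_\alpha:=\binom{|A(z_\alpha)|}{k}$ if the block $I_\alpha$ exists and equals $I(z_\alpha)$, and $\chi_\alpha:=0$ otherwise. Then $\chi_\alpha\le2^M$, and
\[
\varepsilon m_0\,\EE\,\xi(z)=\EE\sum_\alpha\chi_\alpha\,\xi(z_\alpha).
\]
Suppose that $\chi_\alpha>0$ but the block is not good. Then $\alpha$ is marked, and either $z_\alpha$ is not regular, or one of the at most $Mn$ orbit points in (G1) lies in another marked window. This has probability at most $\varepsilon(\eta+\varepsilon Mn)$. On good blocks, $\chi_\alpha$ is $\cG$-measurable. Choosing $\varepsilon:=\eta/(Mn)$, we obtain
\begin{equation}\label{eq:average}
|\EE\,\xi(z)|\le2^{M+1}\eta+\frac{2^M}{\varepsilon m_0}\,\EE\sum_{\alpha\ \rm good}\bigl|\EE[\xi(z_\alpha)\mid\cG]\bigr|.
\end{equation}

(a) Take $K$ from Lemma \ref{lem:cond}, then $\delta$ from Theorem \ref{thm:block}, and then $S$ from Lemma \ref{lem:cond}. Let $n$ be so large that $2k\sup_{j>n}|\log(\theta_j/\theta)|\le\delta/2$.

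Let $\tau$ be induced by $\sigma_0$ on the union of the good blocks. By \eqref{eq:induced}, $\sigma$ induces $\tau g$ on this union. Thus $c(\tau g)$ is the number of cycles $\Gamma$ meeting good blocks, and $h_\alpha=\sigma_{I(z_\alpha)}$. Changing one coordinate of $g$ replaces at most $k$ long cycles by at most $k$ others. Hence the conditional law of $g$ has the form \eqref{eq:block}, with $\varphi=\varphi_0+\sum_\Gamma\log(\theta_{|\Gamma|}/\theta)$, and it satisfies the hypotheses of Theorem \ref{thm:block}.

Let $\mathcal H$ be the $\cF$-measurable set of all $h\in\Sym(I)$ such that $\PP\{\sigma_I=h\mid\cF\}>\Ew_I(h)$, and put
\[
\xi(z):=\one_{E(z)}\bigl(\one\{\sigma_I\in\mathcal H\}-\Ew_I(\mathcal H)\bigr).
\]
Then $\EE\,\xi(z)$ is the expected total variation distance on $E(z)$. For a good block, the data generating $\cF$ at $z_\alpha$ are determined by $\cG$ and $g_\alpha$. So, given $\cG$, the variable $\xi(z_\alpha)$ is a function of $(g_\alpha,h_\alpha)$ with mean zero under $w_\alpha\otimes\Ew_{I_\alpha}$. The expected number of good blocks is at most $\varepsilon m_0$. By Theorem \ref{thm:block} and \eqref{eq:average},
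\begin{equation}\label{eq:almost}
\EE\,\xi(z)\le2^{M+1}\Bigl(2\eta+\frac{\EE\,c(\tau g)}{\delta\varepsilon m_0}\Bigr).
\end{equation}

For any $n'>n$, there are at most $N/n'$ cycles longer than $n'$. Every other cycle through a good block has length in $(n,n']$ and has a point in a marked window. Therefore
\[
\EE\,c(\tau g)\le N/n'+\varepsilon m_0R^dNL^{-d}\,\EE(\nu_n^L-\nu_{n'}^L).
\]
Substitute this in \eqref{eq:almost}, let $L\to\infty$, and then let $n'\to\infty$. Since $N/m_0\to\rho S^d$, we get
\[
\limsup_{L\to\infty}\EE\,\xi(z)\le2^{M+1}\bigl(2\eta+\delta^{-1}\rho R^d\,\EE(\nu_n-\nu)\bigr).
\]
As $\delta$ does not depend on $n$, the claim follows on letting $n\to\infty$ and then $\eta\to0$.

(b) Take $\xi(z):=\one_{E(z)}\one\{c(\sigma_I)\ge2\}$, and apply Lemma \ref{lem:cond} with $\delta=1$. Let $n$ be so large that $\zeta_n:=\sup_{i,j>n}\theta_i\theta_j/\theta_{i+j}\le1$. Condition on $\cG$ and on all coordinates of $g$ except $g_\alpha$. The total length of the cycles through $I_\alpha$ is then fixed, and by \eqref{eq:induced} some value of $g_\alpha$ joins them into one. Relative to that value, any value giving two or more cycles has weight at most $eK\zeta_n$. Thus $\EE[\xi(z_\alpha)\mid\cG]\le k!\,eK\zeta_n$. Since $\zeta_n\to0$, the claim follows from \eqref{eq:average}. \qed

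\section{Long Cycles}\label{sec:long}

\subsection{Reminder: the paintbox construction}
Let $P=(P_1\ge P_2\ge\cdots)$ have the law $\PD(\theta)$. Given $P$, attach to the elements $e$ of a finite set $I$ independent labels $\ell_e$, equal to $j$ with probability $P_j$. The partition of $I$ into classes of equal labels has the same law as the cycle partition under $\Ew_I$ \cite[Chapter 3]{P}. In particular, $\EE\sum_jP_j^2=1/(1+\theta)$. For $\theta=0$ we put $P=(1,0,0,\dots)$. Below, $\|\cdot\|$ is the $\ell^2$ norm, and $u^\downarrow$ is the decreasing rearrangement of $u$.

\subsection{Cycle lengths in a window}
For a long cycle $\Gamma$, put $u(\Gamma):=R^{-d}|\Gamma\cap A|$. Let
\[
a:=\sum_\Gamma u(\Gamma),\qquad b:=R^{-d}\max_{e\in I}|A_e|
\]
be the densities of all long cycles and of the largest strand, with $b=0$ if $I$ is empty. Both are $\cF$-measurable, and $b\le a$. By the \emph{iterated limit} we mean $L\to\infty$, then $n\to\infty$, then $R\to\infty$, with upper limits where necessary.

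\begin{definition}
The strands are \emph{thin} if $b\to0$ in probability in the iterated limit.
\end{definition}

This says that no single infinite cycle fills a positive fraction of space. One expects it whenever infinite cycles resemble transient random walks, as they do in the ideal gas \cite{AFY}.

\begin{theorem}\label{thm:window}
In either model, on an enlarged probability space, there are a $\PD(\theta)$ sequence $P$ independent of $\cF$ and an event $\Omega$ such that, for every $R$,
\[
\EE\bigl[\|u^\downarrow-aP\|^2\,\one_\Omega\mid\cF\bigr]\le ab,\qquad\lim_{n\to\infty}\limsup_{L\to\infty}\PP(\Omega^c)=0.
\]
In particular, if the strands are thin, then $\|u^\downarrow-aP\|\to0$ in probability in the iterated limit.
\end{theorem}

\begin{proof}
Given $\cF$, couple the paintbox partition of $I$ optimally with the cycle partition of $\sigma_I$. Let $\Omega$ be the event that they agree and that every long cycle meeting $A$ contains an exit. A long cycle that meets $A$ and has no exit has length in $(n,n|A|]$. For any $M$, the upper limit in $L$ of the probability that such a cycle exists is at most $\rho R^d(1/M+\EE(\nu_n-\nu))$. Together with Theorem \ref{thm:main}, this proves the claim about $\PP(\Omega^c)$.

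Put $s_e:=R^{-d}|A_e|$ and $u'_j:=\sum_es_e\one\{\ell_e=j\}$. On $\Omega$ we have $\sum_es_e=a$ and $u^\downarrow=(u')^\downarrow$. By the independence of the labels,
\[
\EE\Bigl[\bigl\|u'-P\textstyle\sum_es_e\bigr\|^2\Bigm|\cF,P\Bigr]=\displaystyle\sum_es_e^2\sum_jP_j(1-P_j)\le ab.
\]
Rearranging both sequences in decreasing order does not increase their distance, so the inequality follows. The last claim holds because $\EE a\le NL^{-d}$.
\end{proof}

\subsection{Cycle lengths in the torus}
To pass to the whole system, we exclude clumping of the points:
\begin{equation}\label{eq:ui}
\lim_{M\to\infty}\limsup_{L\to\infty}L^{-d}\,\EE\sum_Qn_Q\one\{n_Q>M\}=0.
\end{equation}

\begin{remark}
Condition \eqref{eq:ui} is trivial for lattice permutations. It also holds in the path model if $v$ is superstable, that is, if the energy of any configuration is at least $\sum_Q(c_0n_Q^2-Cn_Q)$ with $c_0>0$. Indeed, let $n_Q(t)$ be the occupation numbers at time $t$. The proof of Lemma \ref{lem:tilt} then gives $\EE\exp\{c_0\int_0^\beta\sum_Qn_Q(t)^2\,\rmd t\}\le C^N$. The law of the loops is invariant under rotation of time, so $\EE\sum_Qn_Q^2\le CN$.
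\end{remark}

\begin{theorem}\label{thm:global}
Suppose that the strands are thin and that \eqref{eq:ui} holds. Let $P$ be a $\PD(\theta)$ sequence independent of $\nu$. Then, with $0/0:=0$,
\begin{equation}\label{eq:global}
\EE\Bigl[\nu^{-1}\sum\nolimits_jX_j^2\Bigr]\le\frac{\EE\nu}{1+\theta},
\end{equation}
and equality holds if and only if $(\nu,X)$ has the law of $(\nu,\nu P)$. Moreover, $\EE X_1\le\EE\nu\cdot\EE P_1$.
\end{theorem}

\begin{proof}
All limits are iterated limits. By \eqref{eq:ui}, the variables $a$ are uniformly integrable, since each is at most $2^d$ times an average of occupation numbers of uniformly chosen cubes. With $P$ from Theorem \ref{thm:window}, it follows that
\begin{equation}\label{eq:l1}
\EE\|u^\downarrow-aP\|\le\EE\sqrt{ab}+2\,\EE[a\one_{\Omega^c}]\to0.
\end{equation}
Averaging over $z$ alone turns $u(\Gamma)$ into $\bar u(\Gamma)=|\Gamma|L^{-d}$, and $a$ into $\bar a=NL^{-d}\nu_n^L$. Put $q=u/a$ and $\bar q=\bar u/\bar a$. Expanding the square gives
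\begin{equation}\label{eq:var}
\EE\bigl[a\|q-\bar q\|^2\bigr]=\EE\bigl[a\|q\|^2\bigr]-\EE\bigl[\bar a\|\bar q\|^2\bigr].
\end{equation}
By \eqref{eq:l1} and the independence of $a$ and $P$, the first term on the right tends to $\rho\,\EE\nu/(1+\theta)$.

For the second term, note that coordinatewise convergence of decreasing non-negative sequences with sum at most one implies convergence in $\ell^2$. The short cycles contribute at most $n/N$ to $\|X^L\|^2$. Also, $\|X\|^2/\nu$ is bounded and continuous on the set $\{\|X\|\le\nu\le1\}$. By \eqref{eq:sub}, the second term therefore tends to $\rho\,\EE[\|X\|^2/\nu]$. This proves \eqref{eq:global}. Likewise, $\EE\max\bar u\le\EE\max u$ and \eqref{eq:l1} give the bound on $\EE X_1$.

Suppose that equality holds in \eqref{eq:global}. Then the left-hand side of \eqref{eq:var} tends to zero, and so $\EE[a\|\bar q^\downarrow-P\|]\to0$ by \eqref{eq:l1}. Let $\Phi$ be bounded and Lipschitz on $[0,1]\times\ell^2$, and put $\bar\Phi(y):=\EE\,\Phi(y,P)$. Since $a$ and $\nu_n^L$ are $\cF$-measurable,
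\[
\EE\bigl[\bar a\,\Phi(\nu_n^L,\bar q^\downarrow)\bigr]=\EE\bigl[a\,\Phi(\nu_n^L,\bar q^\downarrow)\bigr]=\EE\bigl[\bar a\,\bar\Phi(\nu_n^L)\bigr]+o(1).
\]
In the limit, $\EE[\nu\,\Phi(\nu,X/\nu)]=\EE[\nu\,\bar\Phi(\nu)]$. This identifies the law of $(\nu,X)$ on $\{\nu>0\}$, and $X=0$ on $\{\nu=0\}$. The converse follows from $\EE\|P\|^2=1/(1+\theta)$.
\end{proof}

\begin{remark}
If $\nu$ is non-random, the criterion says that two uniformly chosen points lie on the same cycle with limiting probability $\nu^2/(1+\theta)$. This one identity gives both the absence of mesoscopic cycles and the whole Poisson--Dirichlet law. A comparison of near and distant pairs of the type \eqref{eq:var} is also used in \cite{K}.
\end{remark}

\section{Comparison with the Solvable Models}\label{sec:comp}

In \cite{BU} and \cite{BZ}, the long cycles are either Poisson--Dirichlet distributed or merged into one giant cycle, according to the behaviour of the weights $\theta_j=e^{-\alpha_j}$. In \cite{BZ} this is read off from the singularity of $\sum_j\theta_jz^j/j$. Theorems \ref{thm:main} and \ref{thm:window} show that, locally, the same alternative holds without any product structure. For the Poisson--Dirichlet case the weights need only converge. The interaction, the density, the temperature and the jump law affect how many points lie on strands, but not how the strands are joined.

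The solvable models yield more, namely the value of $\nu$ and the law of the cycle lengths in the whole torus. Some extra input of this kind appears unavoidable in the present generality. For example, the measure $\lambda$ in \eqref{eq:jump} may confine the points to two distant containers, each of which would carry its own family of long cycles. By \eqref{eq:var}, such an uneven spread of the cycles is the only way in which the global law can fail under the hypotheses of Theorem \ref{thm:global}.

\end{document}
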